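\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}

\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\eps}{\varepsilon}
\newcommand{\close}{\overline\Omega}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cH}{\mathcal H^{N-1}}
\newcommand{\one}{\mathbf 1}
\newcommand*\diff{\mathop{}\!\mathrm{d}}

\title[Zhikov's thermistor problem with large data]
{The boundedness and H\"older continuity of the temperature in Zhikov's thermistor problem with large data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
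In Zhikov's thermistor problem the exponent of a $p(\cdot)$-Laplace equation is a function $p=\sigma(\theta)$ of the temperature, and the temperature is generated by the Joule heat $|\nabla u|^{p}$. We prove in dimensions two and three that the temperature is locally bounded and H\"older continuous, with no restriction on the size of the data or on the range of $\sigma$. We assume that $\sigma$ is Lipschitz and that $|\sigma'|$ has a nonincreasing integrable majorant. It follows that the defect measure in Zhikov's generalized solutions vanishes and that the Dirichlet problem has a solution which is locally of class $C^{1,\gamma}\times C^{2,\gamma}$. Under a Robin condition for the temperature we obtain a solution with this regularity up to the boundary. If $\sigma$ is only locally Lipschitz, generalized solutions are regular outside a closed set of capacity zero. The proof combines a slicing property of superharmonic functions with a blow-up argument and a count of bad scales.
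\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega$ be a bounded domain in $\R^N$, $N\in\{2,3\}$, with boundary $\Gamma$, and let $\sigma\colon[0,\infty)\to[\sigma^-,\sigma^+]$, where $1<\sigma^-\le\sigma^+<\infty$. We study the system
\begin{equation}\label{sys}
\begin{aligned}
-\dv\big(|\nabla u|^{\sigma(\theta)-2}\nabla u\big)&=g &&\text{in }\Omega,\\
-\Delta\theta&=\lambda|\nabla u|^{\sigma(\theta)}\quad &&\text{in }\Omega,
\end{aligned}
\end{equation}
together with one of the boundary conditions
\begin{align}
u&=u_0,& \theta&=0 &&\text{on }\Gamma,\label{D}\\
u&=u_0,& \partial_{\mathbf n}\theta+\kappa\theta&=0 &&\text{on }\Gamma.\label{R}
\end{align}
Here $\lambda,\kappa>0$, $g\in L^\infty(\Omega)$ and $\mathbf n$ is the outer normal. The unknowns are the electric potential $u$ and the temperature $\theta\ge0$ of a conductor whose current-voltage law is a power depending on the temperature.

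This is the thermistor problem of Zhikov \cite{Z97,Z08,Z11}, one of the models which motivated the theory of equations with variable exponents. That theory is well developed for a \emph{given} exponent. If $p$ is log-H\"older continuous, then weak solutions are bounded and H\"older continuous by Fan-Zhao \cite{FZ}, and Ho-Kim-Winkert-Zhang \cite{HKWZ} showed that perturbations with critical growth may be added. If $p$ is H\"older continuous, then so are the gradients, see Acerbi-Mingione \cite{AM} and Fan \cite{Fan}. Weaker conditions on $p$ are treated by Alkhutov-Krasheninnikova \cite{AK}, Savchenko-Skrypnik-Yevgenieva \cite{SSY} and Adamadze-Balci-Diening \cite{ABD}. Some condition is needed: Balci-Diening-Surnachev \cite{BDS} constructed discontinuous minimizers for exponents which miss the log-H\"older condition only by a double logarithm.

In \eqref{sys} the exponent is an unknown, so its continuity has to be proved. The energy estimate only gives $\Delta\theta\in L^1(\Omega)$, which allows $\theta$ to be unbounded on every open set. For $\theta$ to be H\"older continuous, the energy in balls of radius $r$ has to decay like $r^{N-2+\alpha}$. Caccioppoli's inequality gives $r^{N-\sigma^+}$, which is enough only when $\sigma^+<2$. The known methods for improving this rate require regularity of the exponent, that is, of $\theta$ itself.

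Earlier work avoids this circle in one of two ways. The first is a smallness assumption, under which a fixed point argument can be carried out in a class of H\"older continuous temperatures. We refer to Zhikov \cite{Z97}, Pimentel-Urbano \cite{PU} and, for the corresponding problem for fluids, Antontsev-Rodrigues \cite{AR}. The second is to relax the system. Zhikov \cite{Z08} proved the existence of solutions for large data in dimension three, under a restriction on the gap between $\sigma^-$ and $\sigma^+$, after replacing the Joule heat by the formally equal expression
\begin{equation}\label{relax}
\mu=\dv\big(u|\nabla u|^{\sigma(\theta)-2}\nabla u\big)+gu .
\end{equation}
The measure $\mu$ is the limit of the energy densities of approximate solutions. The construction does not exclude that it exceeds $|\nabla u|^{\sigma(\theta)}\diff x$ by a defect measure, and it gives no continuity of $\theta$. Weak solutions of a related model with a prescribed discontinuous exponent were obtained by Bul\'{\i}\v cek-Glitzky-Liero \cite{BGL}. We are not aware of a result which gives regular solutions of \eqref{sys} for large data and a general range of exponents.

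We prove such a result here. Suppose that $\sigma$ is Lipschitz and that $|\sigma'|$ has a nonincreasing integrable majorant, for instance $|\sigma'(t)|\le C(1+t)^{-1-\delta}$ with $\delta>0$. Then the following holds for arbitrarily large $\lambda$, $g$, $u_0$ and $\sigma^+-\sigma^-$.
\begin{itemize}
\item Every generalized solution is regular in $\Omega$ and its defect measure vanishes (Theorem \ref{thm-reg}).
\item Problem \eqref{sys}, \eqref{D} has a solution for which $\nabla u$ and $D^2\theta$ are locally H\"older continuous (Theorem \ref{thm-D}).
\item In a smooth domain, problem \eqref{sys}, \eqref{R} has a solution in $C^{1,\gamma}(\close)\times C^{2,\gamma}(\close)$ (Theorem \ref{thm-R}).
\end{itemize}
Thus, in this model, the regularity of the exponent assumed in \cite{FZ,HKWZ} follows from the equations.

The proof has three parts. First, the infima of the superharmonic function $\theta$ over shrinking concentric balls increase. Their increments control the oscillation of $\sigma(\theta)$ in a weak sense, and a telescoping sum shows that this weak oscillation is much smaller than $1/\log(1/r)$ for most scales $r$. Second, at each such scale the energy decays almost as it does for a constant exponent. This is the main step. The exponent may still vary by an amount of order one on a small set, and there the conductivity changes by a power of $r$. In dimension $N\le3$ this set is negligible on most coordinate hyperplanes, and we construct competitors and cut-off functions whose gradients are supported on these hyperplanes. Third, once the bad scales have small density, the equation for $\theta$ shows that no further bad scale occurs.

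Several of these tools have precedents. Telescoping the infima of a bounded supersolution is an idea from the regularity theory of harmonic maps, see Caffarelli \cite{Caf} and Giaquinta-Hildebrandt \cite{GH}. Comparison with a frozen exponent is the method of \cite{AM}. Cut-off functions adapted to good slices are used by Bella-Sch\"affner \cite{BS} and Hirsch-Sch\"affner \cite{HS}. Lemma \ref{lem-slice} is a version on slices of the inequality of Brezis-Merle \cite{BM}, and its proof uses Hedberg's splitting of a potential \cite{Hed}.

Section \ref{sec2} collects the known results that we use. The decay at a single scale is proved in Section \ref{sec3} and the interior regularity in Section \ref{sec4}. Sections \ref{sec5} and \ref{sec6} treat the boundary conditions \eqref{D} and \eqref{R}, respectively.

\section{Preliminaries and Notations}\label{sec2}

Throughout, $N\in\{2,3\}$. We write $B_r(x)$ for open balls and $Q_r(x):=x+(-r,r)^N$, so that $B_r(x)\subset Q_r(x)\subset B_{2r}(x)$. The center is omitted when it is clear. The indicator function of a set $E$ is $\one_E$, and
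\[
X(f,x,r):=\inf_{c\in\R}\frac1{|B_r|}\int_{B_r(x)}|f-c|\diff y .
\]

Given $\Lambda\ge1$, we denote by $\cL$ any operator $-\dv(\mathbb K\nabla\,\cdot\,)$ with a measurable symmetric matrix $\mathbb K$ whose eigenvalues lie in $[\Lambda^{-1},\Lambda]$. Operators other than $-\Delta$ are needed only for Section \ref{sec6}. As in Heinonen-Kilpel\"ainen-Martio \cite{HKM}, an $\cL$-superharmonic function $h$ is lower semicontinuous with values in $(-\infty,\infty]$, and $\nu=\cL h$ is a nonnegative Radon measure. If $\beta$ is concave and nondecreasing, then $\beta(h)$ is $\cL$-superharmonic as well.

\begin{proposition}\label{prop-super}
There exist $C\ge1$ and $\alpha\in(0,1)$, depending only on $\Lambda$, such that the following holds for every $\cL$-superharmonic function $h$ in an open set $O$. Here $\nu=\cL h$ and all balls are centered at $x$.
\begin{enumerate}
\item[(i)] Let $W(x,r):=\int_0^r\nu(B_t)t^{1-N}\diff t$. If $B_{3r}\subset O$ and $h\ge0$ in $B_{3r}$, then
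\[
C^{-1}W(x,r)\le h(x)\le C\inf_{B_r}h+CW(x,2r).
\]
\item[(ii)] If $\overline B_{2r}\subset O$ and $0<\tau\le1$, then
$\inf_{B_{\tau r}}h-\inf_{B_r}h\le C\tau^{-N}X(h,x,2r)$.
\item[(iii)] If $\overline B_R\subset O$, $0<r\le R\le1$ and $\nu(B_t)\le Mt^{N-1}$ for $r\le t\le R$, then
\[
X(h,x,t)\le C\big(R^{-\alpha}X(h,x,R)+M\big)t^\alpha\quad\text{for }r\le t\le R .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Part (i) is the linear case of Kilpel\"ainen-Mal\'y \cite[Theorem 1.6]{KM}.

For (ii), let $c\in\R$ and let $Y$ be the mean of $|h-c|$ over $B_{2r}$. Clearly $\inf_{B_{\tau r}}h\le c+(2/\tau)^NY$. The local maximum principle for the subsolution $(c-h)_+$ gives $\inf_{B_r}h\ge c-CY$.

For (iii), write $h=h_0+h_1$ in $B_t$, where $\cL h_0=0$ and $h_1$ is the Green potential of $\nu$ in $B_t$. Then $\int_{B_t}h_1\diff y\le Ct^2\nu(B_t)$, see Littman-Stampacchia-Weinberger \cite{LSW}. The De Giorgi-Nash theorem for $h_0$, with a H\"older exponent which we call $2\alpha$, yields
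\[
X(h,x,\tau t)\le C\tau^{2\alpha}X(h,x,t)+C\tau^{-N}t^{2-N}\nu(B_t)\quad\text{for }0<\tau\le\tfrac12 .
\]
We fix $\tau$ with $C\tau^{\alpha}\le\frac12$ and iterate.
\end{proof}

The next estimate is classical, see DiBenedetto \cite{DiB}.

\begin{proposition}\label{prop-q}
If $q\in[\sigma^-,\sigma^+]$ and $v\in W^{1,q}(B_{2r})$ is $q$-harmonic, then
$\sup_{B_r}|\nabla v|^q\le Cr^{-N}\int_{B_{2r}}|\nabla v|^q\diff x$, where $C$ depends only on $\sigma^\pm$.
\end{proposition}

We use the spaces $W^{1,p(\cdot)}$ only for H\"older continuous exponents. In this case every compactly supported function in $W^{1,p(\cdot)}(\Omega)$ is a limit of functions in $C_c^\infty(\Omega)$, see Diening-Harjulehto-H\"ast\"o-R\r{u}\v zi\v cka \cite{DHHR}. The following result is a special case of Fan \cite[Theorems 1.1 and 1.2]{Fan}.

\begin{proposition}\label{prop-Fan}
Let $p\in C^{0,\delta}(\close)$ with $\sigma^-\le p\le\sigma^+$, let $g\in L^\infty(\Omega)$ and let $u\in W^{1,p(\cdot)}(\Omega)$ be a bounded weak solution of $-\dv(|\nabla u|^{p-2}\nabla u)=g$. For every $\Omega'\Subset\Omega$ we have $\|u\|_{C^{1,\gamma}(\overline{\Omega'})}\le C$. The constants $\gamma\in(0,1)$ and $C$ depend only on $\sigma^\pm$, $\delta$, $\Omega'$, $\Omega$ and on upper bounds for $\|p\|_{C^{0,\delta}}$, $\|g\|_\infty$ and $\|u\|_\infty$. If $\Gamma$ and $u_0$ are of class $C^2$ and $u=u_0$ on $\Gamma$, then the same holds for $\Omega'=\Omega$, with constants depending also on $u_0$.
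\end{proposition}

\section{The decay of the energy}\label{sec3}

This section concerns the first equation of \eqref{sys} with a measurable exponent. In order to treat interior and boundary points together, we let $D$ be either $\R^N$ or a fixed bounded $C^1$-domain, and we make the following assumption.
\begin{enumerate}
\item[H(E):] Let $x_0\in\overline D$, $0<R\le1$ and $B:=B_R(x_0)$. The functions $p\colon B\to[\sigma^-,\sigma^+]$ and $g$ are measurable, $u\in W^{1,1}(B)$, $u_0$ is Lipschitz, and $U:=u-u_0$ vanishes a.\,e.\ in $B\setminus D$. Moreover, $\mu$ is a Radon measure on $B$ and
\[
|U|,\ |\nabla u_0|,\ |g|\le\Lambda,\qquad \mu(B)\le\Lambda,\qquad \mu\ge\one_D|\nabla u|^p\diff x .
\]
With $A:=\one_D|\nabla u|^{p-2}\nabla u$, we have
\begin{align}
\int A\cdot\nabla\psi\diff x&=\int g\psi\diff x,\label{Ea}\\
\int\varphi\diff\mu&=\int\big(\varphi A\cdot\nabla u_0-UA\cdot\nabla\varphi+gU\varphi\big)\diff x\label{Eb}
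\end{align}
for all Lipschitz functions $\psi$ and $\varphi$ with compact support in $B\cap D$ and in $B$, respectively.
\end{enumerate}
If $U\varphi$ is an admissible test function in \eqref{Ea}, then \eqref{Eb} holds with $\mu=\one_D|\nabla u|^p\diff x$. We do not assume this, and we do not assume that smooth functions are dense.

The main result of the section is the following.

\begin{theorem}\label{thm-decay}
There exist $\rho\in(0,\frac1{128}]$ and $\eps_0\in(0,\frac12)$, depending only on $\sigma^\pm$, $\Lambda$ and $D$, with the following property. Let H(E) hold and let $0<r\le\min\{\eps_0,R/32\}$. Suppose that there are $q\in[\sigma^-,\sigma^+]$ and an $\cL$-superharmonic function $h\ge0$ in $B_{32r}(x_0)$ such that
\begin{equation}\label{small}
|p-q|\log\frac1r\le h\quad\text{a.\,e.\ in }D\cap Q_r(x_0),\qquad \inf_{B_r(x_0)}h\le\eps_0 .
\end{equation}
Then
\begin{equation}\label{decay}
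\mu(Q_{\rho r}(x_0))\le\rho^{N-\frac12}\max\big\{\mu(Q_r(x_0)),\,r^{N-\frac12}\big\}.
\end{equation}
\end{theorem}

We begin with the lemma which is responsible for the restriction $N\le3$. Put $Q:=Q_1(0)$ and $S^i_t:=\{y\in Q: y_i=t\}$.

\begin{lemma}\label{lem-slice}
Let $h\ge0$ be $\cL$-superharmonic in $B_{32}(0)$ and let $\inf_{B_1(0)}h\le\eps^2$, where $0<\eps\le1$. Then there are Borel sets $I^1,\dots,I^N\subset(-1,1)$ such that $|(-1,1)\setminus I^i|\le C\eps$ and
\[
\int_{S^i_t}\exp\Big(\frac{h}{C\eps}\Big)\diff\cH\le C\quad\text{for all }t\in I^i .
\]
The constant $C$ depends only on $\Lambda$.
\end{lemma}

\begin{proof}
Let $\nu=\cL h$. The lower bound in Proposition \ref{prop-super}(i), applied with radius $10$ at the points of $B_1(0)$, gives $\nu(B_8(0))\le C\eps^2$. The upper bound with radius $3$ gives
\begin{equation}\label{hW}
h(y)\le C\eps^2+C\int_0^6\nu(B_s(y))s^{1-N}\diff s\quad\text{for }y\in Q .
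\end{equation}
Let $\nu_i$ be the image of $\nu|_{B_8(0)}$ under $y\mapsto y_i$ and set
\[
I^i:=\{t\in(-1,1):\nu_i((t-s,t+s))\le\eps s\text{ for all }s>0\}.
\]
The weak type inequality for the maximal function on $\R$ yields $|(-1,1)\setminus I^i|\le C\eps$.

Fix $t\in I^i$ and $0<\ell<1$, and write $S=S^i_t$. For $y\in S$ and $s\le6$ we have $\nu(B_s(y))\le\eps s$. Since $N\le3$, it follows that
\[
\int_\ell^6\nu(B_s(y))s^{1-N}\diff s\le\eps\Big(6+\log\frac1\ell\Big).
\]
By Fubini's theorem, $\int_S\nu(B_s(y))\diff\cH(y)\le Cs^{N-1}\nu_i((t-s,t+s))\le C\eps s^N$. Hence
\[
\int_S\int_0^\ell\nu(B_s(y))s^{1-N}\diff s\diff\cH(y)\le C\eps\ell^2 .
\]
From \eqref{hW} and Chebyshev's inequality we obtain
\[
\cH\Big(\Big\{y\in S: h(y)>C\eps\Big(1+\log\frac1\ell\Big)\Big\}\Big)\le C\ell^2 .
\]
As $\ell\in(0,1)$ is arbitrary, the assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-decay}]
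We first choose $\rho$. Let $\Pi$ be $\R^N$ or an open half-space with $0\in\overline\Pi$, and let $q\in[\sigma^-,\sigma^+]$. Suppose that $v\in W^{1,q}(Q)$ vanishes in $Q\setminus\Pi$, is $q$-harmonic in $Q_{1/8}\cap\Pi$ and satisfies $\int_Q|\nabla v|^q\diff y\le\sigma^+$. We apply Proposition \ref{prop-q} in $B_{1/32}$, after an odd reflection if $\partial\Pi$ meets this ball. This gives $C_*=C_*(\sigma^\pm)$ such that
\begin{equation}\label{Cstar}
\int_{Q_\rho}|\nabla v|^q\diff y\le C_*\rho^N\quad\text{for }0<\rho\le\tfrac1{128}.
\end{equation}
We fix $\rho\le\frac1{128}$ with $\sigma^+C_*\rho^{1/2}<1$.

Suppose that no $\eps_0$ has the required property. Then there is a sequence of counterexamples with centers $x_k$, radii $r_k\to0$ and exponents $q_k\to q$, in which the infimum in \eqref{small} is at most $\eps_k^2$, where $0<\eps_k\to0$. We pass to subsequences without relabeling and always take $k$ large.

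Let $u,p,\mu,\dots$ be the data of the $k$-th counterexample and put
\[
M_k:=r_k^{-N}\mu(Q_{r_k}(x_k)),\qquad G_k:=M_k^{1/q_k}.
\]
Since \eqref{decay} fails, we have $M_k\ge\rho^Nr_k^{-1/2}$. Also $M_k\le\Lambda r_k^{-N}$. Thus
\begin{equation}\label{Gk}
G_k\to\infty\quad\text{and}\quad 1\le G_k\le M_k\le r_k^{-4}.
\end{equation}
Writing $x=x_k+r_ky$ and $D_k:=(D-x_k)/r_k$, we define
\[
v_k(y):=\frac{U(x)}{r_kG_k},\qquad \xi_k(y):=\frac{\one_D(x)\nabla u(x)}{G_k},\qquad h_k(y):=h(x).
\]
We set $p_k(y):=p(x)$ for $y\in D_k$ and $p_k(y):=q_k$ otherwise, and
\[
a_k:=G_k^{p_k-q_k},\qquad E_k:=a_k|\xi_k|^{p_k},\qquad \tau_k:=a_k|\xi_k|^{p_k-2}\xi_k=G_k^{1-q_k}A(x).
\]
Finally, let $\mu_k(O):=\mu(x_k+r_kO)/\mu(Q_{r_k}(x_k))$ for Borel sets $O\subset Q$. Then
\begin{gather}
\mu_k(Q)=1,\qquad \mu_k\ge E_k\diff y,\qquad \mu_k(Q_\rho)>\rho^{N-\frac12},\label{muk}\\
|v_k|\le\frac{\Lambda}{r_kG_k}\le\frac1{r_k},\qquad |\nabla v_k-\xi_k|\le\frac\Lambda{G_k}\to0 .\label{vk}
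\end{gather}

By \eqref{small}, a.\,e.\ in $Q$ we have $e^{-Kh_k}\le t^{p_k-q_k}\le e^{Kh_k}$ whenever $1\le t\le r_k^{-K}$. In particular,
\begin{equation}\label{ak}
a_k^{\pm1}\le e^{4h_k},\qquad a_kt^{p_k}\le e^{6h_k}(1+t^{q_k})\quad\text{for }0\le t\le r_k^{-2}.
\end{equation}
Fix $K$ with $K(\sigma^--1)\ge4+2\sigma^+$. If $1\le|\xi_k|\le r_k^{-K}$, then
\[
E_k=|\xi_k|^{q_k}(G_k|\xi_k|)^{p_k-q_k}\ge e^{-(K+4)h_k}|\xi_k|^{q_k}.
\]
If $|\xi_k|>r_k^{-K}$, then $E_k=(G_k|\xi_k|)^{p_k}/M_k\ge r_k^4|\xi_k|^{\sigma^-}\ge r_k^{-2\sigma^+}|\xi_k|$. Therefore
\begin{equation}\label{split}
|\nabla v_k|\le f_k+r_k^{2\sigma^+}E_k,\qquad\text{where } f_k:=2+e^{(K+4)h_k}E_k^{1/q_k}.
\end{equation}

Let $I_k^i$ be the sets which Lemma \ref{lem-slice} provides for $h_k$ and $\eps_k$, and put
\[
\cS_k:=\bigcup_{i=1}^N\bigcup_{t\in I_k^i}S^i_t,\qquad P_k:=I_k^1\times\dots\times I_k^N\subset\cS_k .
\]
Then $|Q\setminus P_k|\to0$. For every fixed $s<\infty$ and all large $k$ we have
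\begin{equation}\label{exp}
\int_{S^i_t}e^{sh_k}\diff\cH\le C\quad\text{for }t\in I_k^i,\qquad \int_{\cS_k}e^{sh_k}\diff y\le C,
\end{equation}
with $C$ independent of $s$. It follows that
\begin{equation}\label{meas}
h_k\to0,\quad p_k\to q,\quad a_k\to1\quad\text{in measure on }Q .
\end{equation}

{\bf Claim 1:} There are constants $c_k$ with $|c_k|\le\|v_k\|_\infty$ and $v\in W^{1,1}(Q)$ such that $v_k-c_k\to v$ in measure and $F_k:=\one_{\cS_k}\nabla v_k\rightharpoonup\nabla v$ in $L^1(Q)$.

Let $1<m<q$. By \eqref{exp} and H\"older's inequality, $\one_{\cS_k}f_k$ is bounded in $L^m(Q)$. The last term in \eqref{split} tends to $0$ in $L^1(Q)$. Hence $\{F_k\}$ is equi-integrable and $F_k\rightharpoonup F$ in $L^1(Q)$ for some $F$.

Let $c_k$ be the mean of $v_k$ over $P_k$ and let $\bar v_k:=\one_{P_k}(v_k-c_k)$. Since $N\ge2$, every segment in $Q$ which is parallel to an axis and meets $P_k$ is contained in $\cS_k$. We join $y\in P_k$ to $z\in P_k$ by changing one coordinate at a time, and we average over $z$. This gives
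\[
|\bar v_k(y)|\le C\sum_{i=1}^N\int_Q\int_{-1}^1|F_k|(z_1,\dots,z_{i-1},t,y_{i+1},\dots,y_N)\diff t\diff z
\]
for a.\,a.\,$y\in Q$. The right-hand side is obtained from $|F_k|$ by a positive linear operator which is bounded on $L^1(Q)$ and on $L^m(Q)$. Thus $\{\bar v_k\}$ is equi-integrable too. The identity
\[
\bar v_k(y+te_i)-\bar v_k(y)=\int_0^tF_k(y+se_i)\cdot e_i\diff s
\]
holds for a.\,a.\,$y\in P_k\cap(P_k-te_i)$. By equi-integrability, it holds on $Q\cap(Q-te_i)$ up to an error which tends to $0$ in $L^1$, uniformly in $t$. The Kolmogorov-Riesz theorem now gives $\bar v_k\to v$ in $L^1(Q)$. Passing to the limit in the identity, we find $\nabla v=F$. This proves Claim 1.

{\bf Claim 2:} For every bounded measurable $\phi\ge0$ we have
\[
\frac1q\int_Q\phi|\nabla v|^q\diff y\le\liminf_{k\to\infty}\int_Q\phi\frac{E_k}{p_k}\diff y .
\]
In particular, $v\in W^{1,q}(Q)$ and $\int_Q|\nabla v|^q\diff y\le\sigma^+$.

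For $\eta\in L^\infty(Q;\R^N)$, Young's inequality gives
\[
\xi_k\cdot\eta-\frac1{p_k'}a_k^{-\frac1{p_k-1}}|\eta|^{p_k'}\le\frac{E_k}{p_k}.
\]
We multiply by $\phi\one_{\cS_k}$ and integrate. By Claim 1, \eqref{vk}, \eqref{ak}, \eqref{exp}, \eqref{meas} and Vitali's theorem, the left-hand side converges to $\int_Q\phi(\nabla v\cdot\eta-|\eta|^{q'}/q')\diff y$. Taking the supremum over $\eta$ proves Claim 2.

Next we identify the limit domain. If $B_{1/2}\subset D_k$ for infinitely many $k$, we keep only these $k$ and put $\Pi:=\R^N$. Otherwise, since $\partial D$ is of class $C^1$, we may assume that $D_k$ converges to an open half-space $\Pi$ with $0\in\overline\Pi$ and $\dist(0,\partial\Pi)\le\frac12$. By this we mean that every compact subset of $\Pi$ is eventually contained in $D_k$, and every compact subset of $\R^N\setminus\overline\Pi$ is eventually disjoint from $D_k$. In this case $Q\setminus\overline\Pi$ has positive measure and $v_k=0$ outside $D_k$, so $c_k$ converges. After adding a constant to $v$ we may therefore take $c_k=0$, and then $v=0$ in $Q\setminus\Pi$.

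Let $\Sigma:=\overline Q_{1/4}\setminus Q_{1/8}$.

{\bf Claim 3:} There are sets $\Sigma_k\subset\Sigma\cap\cS_k$ and Lipschitz functions $0\le\zeta_k\le1$, equal to $1$ in $Q_{1/8}$ and to $0$ outside $Q_{1/4}$, such that
\[
|\nabla\zeta_k|\le C\one_{\Sigma_k}\quad\text{a.\,e.}\qquad\text{and}\qquad\int_{\Sigma_k}|v_k-c_k|^{2q}\diff y\le C .
\]

For $\Lambda_1>0$, let $J_k^i$ be the set of all $t\in I_k^i$ such that $\int_{S_t^i}E_k\diff\cH\le\Lambda_1$ and $|v_k-c_k|\le\Lambda_1$ on at least half of $S^i_t$. After removing a null set from $J^i_k$, we may also assume that $v_k$ belongs to $W^{1,1}(S^i_t)$, with the tangential part of $\nabla v_k$ as its gradient, and that \eqref{vk} and \eqref{split} hold a.\,e.\ on $S_t^i$. By \eqref{muk}, Claim 1 and Chebyshev's inequality, we can fix $\Lambda_1$ such that $|(-1,1)\setminus J_k^i|\le\frac1{16}$ for all large $k$.

Hence there are Lipschitz functions $\zeta_k^i\colon\R\to[0,1]$, equal to $1$ in $[-\frac18,\frac18]$ and to $0$ outside $(-\frac14,\frac14)$, with $|(\zeta_k^i)'|\le16\cdot\one_{J_k^i}$. We set
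\[
\zeta_k(y):=\prod_{i=1}^N\zeta_k^i(y_i),\qquad \Sigma_k:=\Sigma\cap\bigcup_{i=1}^N\bigcup_{t\in J_k^i}S^i_t .
\]

It remains to bound $v_k-c_k$ in $L^{2q}(S)$, uniformly for $S=S^i_t$ with $t\in J_k^i$. Let $\mathcal If(y):=\int_S|y-z|^{2-N}f(z)\diff\cH(z)$ and let $(v_k)_S$ be the mean of $v_k$ over $S$. By \cite[Lemma 7.16]{GT} in dimension $N-1$, together with \eqref{vk} and \eqref{split},
\[
|v_k-(v_k)_S|\le C\mathcal If_k+C\min\big\{r_k^{2\sigma^+}\mathcal IE_k,\ r_k^{-1}\big\}\quad\text{a.\,e.\ on }S .
\]
Choose $m\in(1,q)$ with $\frac1m-\frac1{2q}<\frac12$. The function $f_k$ is bounded in $L^m(S)$ by \eqref{exp}, and $\mathcal I$ maps $L^m(S)$ into $L^{2q}(S)$ by Young's convolution inequality. Moreover,
\[
\int_S\min\big\{r_k^{2\sigma^+}\mathcal IE_k,\ r_k^{-1}\big\}^{2q}\diff\cH\le r_k^{1-2q+2\sigma^+}\int_S\mathcal IE_k\diff\cH\le C .
\]
So $\|v_k-(v_k)_S\|_{L^{2q}(S)}\le C$. Since $|v_k-c_k|\le\Lambda_1$ on half of $S$, we also get $|(v_k)_S-c_k|\le C$. This proves Claim 3.

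We may assume that $\zeta_k\to\zeta$ uniformly. Define $\tilde\mu_k:=\mu_k-(E_k/p_k')\diff y$. From \eqref{muk} we have
\begin{equation}\label{tilde}
\tilde\mu_k\ge\frac{E_k}{p_k}\diff y\qquad\text{and}\qquad\tilde\mu_k\ge\frac{\mu_k}{\sigma^+}.
\end{equation}

{\bf Claim 4:} For every $\varphi\in C_c^\infty(Q_{1/8}\cap\Pi)$ we have
\[
\limsup_{k\to\infty}\int\zeta_k\diff\tilde\mu_k\le\frac1q\int_Q\zeta|\nabla(v+\varphi)|^q\diff y .
\]

Let $w\in C_c^\infty(\Pi)$. We cannot use $w$ itself as a competitor, because $a_k$ is not controlled outside $\cS_k$. We use instead
\[
w_k:=w\circ\Phi_k,\qquad \Phi_k(y):=\Big(\int_0^{y_1}\one_{I_k^1}\diff t,\dots,\int_0^{y_N}\one_{I_k^N}\diff t\Big).
\]
The maps $\Phi_k$ converge to the identity uniformly on $Q$, and $\partial_iw_k(y)=\one_{I_k^i}(y_i)\,\partial_iw(\Phi_k(y))$ a.\,e. Hence $w_k\to w$ uniformly, and $\nabla w_k$ is bounded, converges to $\nabla w$ in measure and vanishes a.\,e.\ outside $\cS_k$. By \eqref{ak}, \eqref{exp}, \eqref{meas} and Vitali's theorem,
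\begin{equation}\label{recovery}
\int_Q\zeta_k\frac{a_k|\nabla w_k|^{p_k}}{p_k}\diff y\to\frac1q\int_Q\zeta|\nabla w|^q\diff y .
\end{equation}

For both types of $\Pi$, the function $\zeta_k(c_k+w_k)$ has compact support in $Q\cap D_k$ when $k$ is large. We use it in the rescaled form of \eqref{Ea}, and we use $\zeta_k$ in the rescaled form of \eqref{Eb}. With $z_k:=v_k-c_k-w_k$ and $g_k(y):=r_kG_k^{1-q_k}g(x)$, the two identities give
\begin{equation}\label{identity}
\begin{split}
\int\zeta_k\diff\mu_k&=\int_Q\zeta_k\tau_k\cdot\nabla w_k\diff y-\int_Qz_k\tau_k\cdot\nabla\zeta_k\diff y\\
&\quad+\int_Q\zeta_k\Big(\frac{\tau_k\cdot\nabla u_0(x)}{G_k}+g_kz_k\Big)\diff y .
\end{split}
\end{equation}
The last integral tends to $0$. Indeed, $|g_kz_k|\le C(M_k^{-1}+r_k)$ by \eqref{vk}, and $|\tau_k|/G_k=|A|/M_k\le sE_k+C_s/M_k$ for every $s>0$.

For the other two terms, Young's inequality and Claim 3 give, for $0<s<1$,
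\[
\tau_k\cdot\nabla w_k\le\frac{E_k}{p_k'}+\frac{a_k|\nabla w_k|^{p_k}}{p_k},\qquad
|z_k\tau_k\cdot\nabla\zeta_k|\le sE_k+s\one_{\Sigma_k}a_k\Big(\frac{C|z_k|}s\Big)^{p_k}.
\]
For large $k$ we have $C|z_k|/s\le r_k^{-2}$. So the last term is equi-integrable by \eqref{ak}, \eqref{exp} and Claim 3. Moreover, $a_k(C|z_k|/s)^{p_k}\to(C|v-w|/s)^q$ in measure. Inserting these facts and \eqref{recovery} into \eqref{identity}, we arrive at
\[
\limsup_{k\to\infty}\int\zeta_k\diff\tilde\mu_k\le\frac1q\int_Q\zeta|\nabla w|^q\diff y+s+Cs^{1-q}\int_\Sigma|v-w|^q\diff y,
\]
where $C$ does not depend on $w$ or $s$. Since $v$ vanishes in $Q\setminus\Pi$, the function $v+\varphi$ is a limit in $W^{1,q}(Q_{1/4})$ of functions $w\in C_c^\infty(\Pi)$. Also $\varphi=0$ in $\Sigma$. Letting first $w\to v+\varphi$ and then $s\to0$ proves Claim 4.

We can now conclude. Claim 2 with $\phi=\zeta$, \eqref{tilde} and Claim 4 show that
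\[
\int_Q\zeta|\nabla v|^q\diff y\le\int_Q\zeta|\nabla(v+\varphi)|^q\diff y\quad\text{for all }\varphi\in C_c^\infty(Q_{1/8}\cap\Pi).
\]
As $\zeta=1$ in $Q_{1/8}$, the function $v$ is $q$-harmonic in $Q_{1/8}\cap\Pi$, and so \eqref{Cstar} holds. Claim 4 with $\varphi=0$ and Claim 2 with $\phi=\zeta\one_{Q\setminus Q_\rho}$ give
\[
\limsup_{k\to\infty}\tilde\mu_k(Q_\rho)\le\frac1q\int_{Q_\rho}|\nabla v|^q\diff y\le C_*\rho^N .
\]
By \eqref{tilde} and the choice of $\rho$, we get $\limsup_k\mu_k(Q_\rho)\le\sigma^+C_*\rho^N<\rho^{N-1/2}$. This contradicts \eqref{muk}.
\end{proof}

\section{The boundedness and H\"older continuity of the temperature}\label{sec4}

We consider the following hypotheses on $\sigma$.
\begin{enumerate}
\item[H($\sigma$1):] $\sigma\colon[0,\infty)\to[\sigma^-,\sigma^+]$ is locally Lipschitz, where $1<\sigma^-\le\sigma^+<\infty$.
\item[H($\sigma$2):] H($\sigma$1) holds and $|\sigma'|\le\omega$ a.\,e.\ for some nonincreasing integrable function $\omega\colon[0,\infty)\to[0,\infty)$.
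\end{enumerate}
The second hypothesis only restricts the behavior at infinity. For instance, it follows from the first one if $\sigma$ is convex or concave on some half-line.

Let $g\in L^\infty(\Omega)$. We call $(u,\theta,\mu)$ a \emph{generalized solution} in $\Omega$ if $u\in W^{1,1}(\Omega)\cap L^\infty(\Omega)$, $\theta\in L^1(\Omega)$ is nonnegative and superharmonic, $\mu$ is a finite measure on $\Omega$ with $\mu\ge|\nabla u|^{\sigma(\theta)}\diff x$, and
\begin{equation}\label{gen}
-\dv A=g,\qquad \mu=\dv(uA)+gu,\qquad 0\le-\Delta\theta\le\lambda\mu
\end{equation}
in the sense of distributions, where $A:=|\nabla u|^{\sigma(\theta)-2}\nabla u$. This is the relaxation \eqref{relax} with a nonnegative defect measure. The class contains every weak solution of \eqref{sys} with bounded $u$, finite energy and integrable $\theta\ge0$ for which the functions $u\varphi$, $\varphi\in C_c^\infty(\Omega)$, are admissible test functions. We allow an inequality in \eqref{gen} in order to cover truncated heat sources.

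\begin{theorem}\label{thm-reg}
Let $(u,\theta,\mu)$ be a generalized solution in $\Omega$.
\begin{enumerate}
\item[(i)] If H($\sigma$2) holds, then $\mu=|\nabla u|^{\sigma(\theta)}\diff x$, and for every $\Omega'\Subset\Omega$ we have
\[
\|u\|_{C^{1,\gamma}(\overline{\Omega'})}+\|\theta\|_{C^{1,\gamma}(\overline{\Omega'})}\le C .
\]
The constants $\gamma\in(0,1)$ and $C$ depend only on $\sigma$, $\Omega'$, $\Omega$ and on upper bounds for $\lambda$, $\|g\|_\infty$, $\|u\|_\infty$, $\|\theta\|_{1}$ and $\mu(\Omega)$. If $-\Delta\theta=\lambda\mu$, then $D^2\theta$ is locally H\"older continuous and \eqref{sys} holds.
\item[(ii)] If only H($\sigma$1) holds, then $Z:=\{\theta=\infty\}$ is relatively closed and has capacity zero. In $\Omega\setminus Z$ we have $\mu=|\nabla u|^{\sigma(\theta)}\diff x$, and $\nabla u$ and $\nabla\theta$ are locally H\"older continuous there.
\end{enumerate}
\end{theorem}

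Both hypotheses will be used in the following form. There are $T\in[0,\infty]$, $L\ge1$ and a concave nondecreasing function $\beta\colon[0,\infty)\to[0,L]$ with Lipschitz constant at most $L$ such that
\begin{equation}\label{beta}
|\sigma(t)-\sigma(m)|\le\beta(t)-\beta(m)\quad\text{whenever }0\le m\le t\text{ and }m\le T+1 .
\end{equation}
Under H($\sigma$2) we take $T=\infty$ and $\beta(t)=\int_0^t\omega\diff s$. Under H($\sigma$1) we may take any finite $T$, with $\beta$ a large multiple of $\min\{t,T+2\}$. We put $\beta(\infty):=\sup\beta$.

The main step is the next proposition. It is stated so that it applies at the boundary as well. All balls and cubes in it are centered at $x_0$.

\begin{proposition}\label{prop-morrey}
Let H(E) and \eqref{beta} hold. Let $\vartheta\ge0$ be $\cL$-superharmonic in $B$ with $\int_B\vartheta\diff x\le\Lambda$, and put $\nu=\cL\vartheta$. Assume that
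\begin{align}
|p(x)-\sigma(\vartheta(x))|&\le\Lambda|x-x_0|&&\text{for a.\,a.\,}x\in B\cap D,\label{couple1}\\
\nu(B_t)&\le\Lambda\mu(B_{\Lambda t})&&\text{for }0<t\le R/\Lambda .\label{couple2}
\end{align}
There exist $r_*\in(0,R)$ and $C$, depending only on $\sigma^\pm$, $L$, $\Lambda$, $R$ and $D$, such that $\inf_{B_{r_*}}\vartheta\le T$ implies
\[
\mu(B_t)\le Ct^{N-\frac12}\quad\text{and}\quad X(\vartheta,x_0,t)\le Ct^\alpha\qquad\text{for }0<t\le R/2 .
\]
Here $\alpha$ is the exponent from Proposition \ref{prop-super}.
\end{proposition}

\begin{proof}
All constants below depend only on the listed quantities. Let $\rho$ and $\eps_0$ be as in Theorem \ref{thm-decay} and let $r_j:=\rho^j$. Let $j_0$ be the smallest integer with $r_{j_0}\le\min\{\eps_0,R/(256\Lambda)\}$. For $j\ge j_0$ we put
\[
m_j:=\inf_{B_{32r_j}}\vartheta .
\]
This sequence is nondecreasing. We call an index $j\ge j_0$ \emph{good} if
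\begin{equation}\label{good}
m_j\le T+1\quad\text{and}\quad\big(\beta(m_{j+1})-\beta(m_j)+2\Lambda r_j\big)\log\frac1{r_j}\le\eps_0 .
\end{equation}
All other positive integers are called \emph{bad}, and $b(n)$ denotes the number of bad indices in $\{1,\dots,n\}$.

{\bf Claim 1:} For $n\ge j_0$ and $r_{n+1}\le t\le R/2$ we have
\[
\mu(B_t)\le C\rho^{-Nb(n)}t^{N-\frac12}\qquad\text{and}\qquad X(\vartheta,x_0,t)\le C\rho^{-Nb(n)}t^\alpha .
\]

Let $j$ be good and put
\[
q:=\sigma(m_j),\qquad h:=\big(\beta(\vartheta)-\beta(m_j)+2\Lambda r_j\big)\log\frac1{r_j}.
\]
The function $h$ is nonnegative and $\cL$-superharmonic in $B_{32r_j}$. By \eqref{beta} and \eqref{couple1}, it satisfies the first condition in \eqref{small} with $r=r_j$. Since $32r_{j+1}\le r_j$, we have $\inf_{B_{r_j}}\vartheta\le m_{j+1}$, so \eqref{good} gives the second condition.

Set $Y_j:=\max\{1,r_j^{1/2-N}\mu(Q_{r_j})\}$. Theorem \ref{thm-decay} shows that $Y_{j+1}\le Y_j$ if $j$ is good. For every $j\ge j_0$ we trivially have $Y_{j+1}\le\rho^{-N}Y_j$. Hence $Y_j\le C\rho^{-Nb(n)}$ for $j_0\le j\le n+1$, and the first estimate follows. By \eqref{couple2} we get
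\[
\nu(B_t)\le C\rho^{-Nb(n)}t^{N-1}\quad\text{for }r_{n+1}\le t\le R/(2\Lambda).
\]
Proposition \ref{prop-super}(iii) gives the second estimate in this range. For larger $t$ it follows from $\int_B\vartheta\diff x\le\Lambda$. This proves Claim 1.

Put $\eta:=\alpha/(2N)$.

{\bf Claim 2:} There is $n_1\ge j_0$ with the following property. If $n\ge n_1$, $m_n\le T$ and $b(n)\le\eta n$, then every $j>n$ is good.

Suppose that $i\ge j_0$ and $b(i)\le\eta i$. Proposition \ref{prop-super}(ii) with $\tau=\rho^2$ and Claim 1 give
\begin{equation}\label{incr}
m_{i+2}-m_i\le CX(\vartheta,x_0,64r_i)\le C_1\rho^{\alpha i/2}.
\end{equation}
We choose $n_1\ge j_0$ so large that $\sum_{i\ge n_1}C_1\rho^{\alpha i/2}\le1$ and
\[
\big(LC_1\rho^{\alpha i/2}+2\Lambda r_{i+1}\big)\log\frac1{r_{i+1}}\le\eps_0\quad\text{for all }i\ge n_1 .
\]
Let $n$ be as in the claim, let $l\ge n$ and assume that all $j$ with $n<j\le l$ are good. Then $b(i)=b(n)\le\eta i$ for $n\le i\le l$, so \eqref{incr} holds for these $i$. It follows that $m_{l+1}\le m_n+1\le T+1$ and $\beta(m_{l+2})-\beta(m_{l+1})\le LC_1\rho^{\alpha l/2}$. Thus $l+1$ is good, and Claim 2 follows by induction.

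{\bf Claim 3:} There is $n_2\ge n_1$ such that $m_{n_2}\le T$ implies $b(n)\le\eta n$ for some $n\in[n_1,n_2]$.

Let $n_2\ge n_1$ be arbitrary for the moment and let $m_{n_2}\le T$. A bad index $j\in[j_0,n_2]$ violates the second condition in \eqref{good}, so
\[
\frac1j\le C\big(\beta(m_{j+1})-\beta(m_j)+r_j\big).
\]
The differences on the right are nonnegative, and their sum over all $j\ge j_0$ is at most $L$. Therefore
\[
\sum_{n=1}^{n_2}\frac{b(n)}{n(n+1)}\le\sum_{\substack{j\le n_2\\ j\text{ bad}}}\frac1j\le C_2,
\]
where $C_2$ does not depend on $n_2$. Claim 3 follows if we choose $n_2$ with $\eta\sum_{n=n_1}^{n_2}\frac1{n+1}>C_2$.

Now let $r_*:=32r_{n_2}$ and assume that $\inf_{B_{r_*}}\vartheta\le T$. By Claims 2 and 3, every $j>n_2$ is good. Hence $b(n)\le n_2$ for all $n$, and Claim 1 gives the assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-reg}]
Since $A\in L^1(\Omega;\R^N)$ and $u$ is bounded, the first two identities in \eqref{gen} extend to compactly supported Lipschitz test functions. Thus H(E) holds in every ball $B_R(x_0)\Subset\Omega$ with $R\le1$, for $D=\R^N$, $u_0=0$, $p=\sigma(\theta)$ and a suitable $\Lambda$. Conditions \eqref{couple1} and \eqref{couple2} hold with $\vartheta=\theta$ and $\cL=-\Delta$.

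(i) Let $\Omega'\Subset\Omega''\Subset\Omega$. Proposition \ref{prop-morrey} with $T=\infty$ gives $X(\theta,x_0,t)\le Ct^\alpha$ for all small $t$, uniformly for $x_0$ in a neighborhood of $\overline{\Omega''}$. By Campanato's theorem, $\theta$ is bounded in $C^{0,\alpha}(\overline{\Omega''})$, and hence so is $p$.

Consequently, every compactly supported function in $W^{1,p(\cdot)}(\Omega'')$ is an admissible test function for $-\dv A=g$. Testing with $u\varphi$, $\varphi\in C_c^\infty(\Omega'')$, shows that $\mu=|\nabla u|^p\diff x$ in $\Omega''$. Proposition \ref{prop-Fan} gives the estimate for $u$ in a neighborhood of $\overline{\Omega'}$. There $\Delta\theta$ is bounded by \eqref{gen}, and the estimate for $\theta$ follows. If $-\Delta\theta=\lambda\mu$, then $\Delta\theta$ is locally H\"older continuous and Schauder's estimates apply.

(ii) Let $\theta(x_1)<\infty$. Take $T:=\theta(x_1)$ and $R\le1$ with $B_{2R}(x_1)\Subset\Omega$. Every $x_0\in B_{r_*}(x_1)$ satisfies $\inf_{B_{r_*}(x_0)}\theta\le T$. By Proposition \ref{prop-morrey}, $\theta$ agrees a.\,e.\ near $x_1$ with a H\"older continuous function. A superharmonic function is the limit of its means at every point, so the two functions agree everywhere near $x_1$. Thus $Z$ is relatively closed, and in $\Omega\setminus Z$ we conclude as in (i). Finally, the set on which a superharmonic function is infinite has capacity zero.
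\end{proof}

\section{The Dirichlet problem}\label{sec5}

From now on we assume the following.
\begin{enumerate}
\item[H(d):] $\lambda,\kappa>0$, $g\in L^\infty(\Omega)$ and $u_0\in C_c^2(\R^N)$.
\end{enumerate}

\begin{theorem}\label{thm-D}
Let $\Omega$ be any bounded domain and let H($\sigma$2) and H(d) hold. Then there exist $u\in L^\infty(\Omega)$ and $\theta\ge0$ with
\[
u-u_0\in W_0^{1,\sigma^-}(\Omega),\qquad \int_\Omega|\nabla u|^{\sigma(\theta)}\diff x<\infty,\qquad \theta\in W_0^{1,s}(\Omega)\ \text{ for }1\le s<\tfrac N{N-1},
\]
such that $\nabla u$ and $D^2\theta$ are locally H\"older continuous in $\Omega$. The first equation of \eqref{sys} holds in the sense of distributions, and the second one holds at every point of $\Omega$.
\end{theorem}

For both boundary conditions we use the truncated system
\begin{equation}\label{trunc}
-\dv\big(|\nabla u|^{\sigma(\theta)-2}\nabla u\big)=g,\qquad-\Delta\theta=\lambda\min\big\{|\nabla u|^{\sigma(\theta)},n\big\}\quad\text{in }\Omega .
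\end{equation}

\begin{lemma}\label{lem-trunc}
Let $\Gamma$ be of class $C^3$ and let H($\sigma$1) and H(d) hold. For every $n\in\N$, system \eqref{trunc} with either \eqref{D} or \eqref{R} has a solution $(u,\theta)\in C^1(\close)\times C^2(\close)$ with $\theta\ge0$. Every such solution satisfies
\begin{equation}\label{basic}
\|u\|_\infty+\int_\Omega|\nabla u|^{\sigma(\theta)}\diff x+\|\theta\|_1\le C
\end{equation}
with $C$ independent of $n$. In the case \eqref{D}, $C$ depends on $\Omega$ only through an upper bound for its diameter.
\end{lemma}

\begin{proof}
Given $\eta\in C^{0,1/2}(\close)$, put $p:=\sigma(\eta_+)$. Let $u$ be the unique minimizer of $\int_\Omega(|\nabla u|^p/p-gu)\diff x$ in $u_0+W_0^{1,p(\cdot)}(\Omega)$. Testing its equation with $(u-l)_+$, where $l\ge\|u_0\|_\infty$, we get
\[
\int_{\{u>l\}}|\nabla u|^{\sigma^-}\diff x\le|\{u>l\}|+\|g\|_\infty\int_\Omega(u-l)_+\diff x .
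\]
The inequalities of Sobolev, H\"older and Young then give $\int_\Omega(u-l)_+\diff x\le C|\{u>l\}|^{1+1/N}$. By Lady\v zenskaja-Ural'ceva \cite[Chapter II, Lemma 5.1]{LU}, $u$ is bounded above by a constant independent of $\eta$. The same applies to $-u$. Comparison with $u_0$ now bounds $\int_\Omega|\nabla u|^p\diff x$.

Let $\Psi(\eta)$ be the solution $\theta$ of $-\Delta\theta=\lambda\min\{|\nabla u|^p,n\}$ with the chosen boundary condition. It is nonnegative and bounded in $C^{1,1/2}(\close)$ by a constant independent of $\eta$. If $\eta_j\to\eta$ in $C^{0,1/2}(\close)$, then the corresponding minimizers are precompact in $C^1(\close)$ by Proposition \ref{prop-Fan}, and they converge to $u$ by uniqueness. So $\Psi$ is continuous and has precompact range in $C^{0,1/2}(\close)$. Schauder's theorem gives a fixed point $\theta$. Since $\Delta\theta$ is H\"older continuous, we have $\theta\in C^2(\close)$.

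The bounds for $u$ above hold for every solution of \eqref{trunc}, as we see by taking $\eta=\theta$. Finally, let $-\Delta\chi_1=1$ with the same boundary condition as $\theta$. Then $\int_\Omega\theta\diff x\le\lambda\|\chi_1\|_\infty\int_\Omega|\nabla u|^p\diff x$, which completes the proof of \eqref{basic}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-D}]
Let $\Omega_n$ be an increasing sequence of smooth domains which exhausts $\Omega$. Let $(u_n,\theta_n)$ solve \eqref{trunc}, \eqref{D} in $\Omega_n$, and extend $u_n$ by $u_0$ and $\theta_n$ by $0$. By \eqref{basic}, $u_n-u_0$ is bounded in $W_0^{1,\sigma^-}(\Omega)\cap L^\infty(\Omega)$. By the estimate of Boccardo-Gallou\"et \cite{BG} for $L^1$-data, $\theta_n$ is bounded in $W_0^{1,s}(\Omega)$ for every $s<N/(N-1)$.

For $n\ge l$, the triple $(u_n,\theta_n,|\nabla u_n|^{\sigma(\theta_n)}\diff x)$ is a generalized solution in $\Omega_l$. By Theorem \ref{thm-reg}(i) and \eqref{basic}, a subsequence of $(u_n,\theta_n)$ converges in $C^1$ on compact subsets of $\Omega$ to a pair $(u,\theta)$ with locally H\"older continuous gradients. On each compact set the truncation is inactive for large $n$. Hence $(u,\theta)$ solves \eqref{sys}, and Schauder's estimates give the regularity of $\theta$. The remaining assertions follow from weak convergence and Fatou's lemma.
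\end{proof}

\section{The Robin problem}\label{sec6}

Under Newton's law of cooling \eqref{R} the temperature can be reflected across $\Gamma$, and we obtain regularity up to the boundary.

\begin{theorem}\label{thm-R}
Let $\Gamma$ be of class $C^3$ and let H($\sigma$2) and H(d) hold. Then problem \eqref{sys}, \eqref{R} has a solution $(u,\theta)\in C^1(\close)\times C^2(\close)$ with $\theta\ge0$. Moreover, there exist $\gamma\in(0,1)$ and $C$, depending only on the data, such that every solution in this class satisfies
\[
\|u\|_{C^{1,\gamma}(\close)}+\|\theta\|_{C^{2,\gamma}(\close)}\le C .
\]
\end{theorem}

\begin{proof}
Let $(u,\theta)$ be a solution of \eqref{trunc}, \eqref{R} as in Lemma \ref{lem-trunc}, and put $f:=-\Delta\theta$. We show that a H\"older norm of $\theta$ on $\close$ is bounded independently of $n$. By Theorem \ref{thm-reg}(i) and \eqref{basic}, it suffices to do this near $\Gamma$.

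Fix a nonzero $\varphi_0\in C_c^\infty(\Omega)$ with $\varphi_0\ge0$. Let $\chi\in C^2(\close)$ solve $-\Delta\chi=\varphi_0$ in $\Omega$ and $\partial_{\mathbf n}\chi+\kappa\chi=0$ on $\Gamma$. By the strong maximum principle and Hopf's lemma, $\chi>0$ on $\close$. Choose $R\le1$ so small that the closure of $V:=\{x:\dist(x,\Gamma)<4R\}$ lies in a tubular neighborhood of $\Gamma$ and does not meet the support of $\varphi_0$. The function $\Theta:=\theta/\chi$ satisfies
\[
-\dv(\chi^2\nabla\Theta)=\chi f\quad\text{in }V\cap\Omega,\qquad\partial_{\mathbf n}\Theta=0\quad\text{on }\Gamma .
\]

Let $\pi\colon V\to V\cap\close$ be the identity on $V\cap\close$ and the reflection along the normals of $\Gamma$ on $V\setminus\close$. The map $\pi$ is Lipschitz. By the Neumann condition and a change of variables, $\Theta\circ\pi$ is a weak solution of
\[
\cL(\Theta\circ\pi)=|\det D\pi|\,(\chi f)\circ\pi\ge0\quad\text{in }V,
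\]
where $\cL$ has the uniformly elliptic matrix $\mathbb K:=(\chi\circ\pi)^2|\det D\pi|(D\pi)^{-1}(D\pi)^{-T}$.

Let $x_0\in\close$ with $\dist(x_0,\Gamma)\le2R$. Extend $u$ by $u_0$, $g$ by $0$ and $p=\sigma(\theta)$ by $\sigma^-$ outside $\Omega$. Then H(E) holds in $B=B_R(x_0)$ with $D=\Omega$ and $\mu=\one_\Omega|\nabla u|^p\diff x$. Here \eqref{Eb} follows by testing with $(u-u_0)\varphi$, and $\Lambda$ is independent of $n$ and $x_0$ by \eqref{basic}.

We apply Proposition \ref{prop-morrey} to $\vartheta:=\chi(x_0)\,\Theta\circ\pi$. Its integral over $B$ is bounded by \eqref{basic}. Since $\pi(x_0)=x_0$ and $f\le\lambda|\nabla u|^p$, we have
\[
\nu(B_t(x_0))\le C\int_{\Omega\cap B_{Ct}(x_0)}f\diff x\le C\lambda\,\mu(B_{Ct}(x_0)).
\]
This gives \eqref{couple2} after enlarging $\Lambda$. By H($\sigma$2), $t|\sigma'(t)|\le t\omega(t)\le\int_0^\infty\omega\diff s$ for a.\,a.\,$t$. As $\theta=\vartheta\chi/\chi(x_0)$ in $B\cap\Omega$, we obtain there
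\[
|\sigma(\theta(x))-\sigma(\vartheta(x))|\le C|\log\chi(x)-\log\chi(x_0)|\le C|x-x_0|,
\]
which is \eqref{couple1}.

Proposition \ref{prop-morrey} with $T=\infty$ yields $X(\Theta\circ\pi,x_0,t)\le Ct^\alpha$ for $0<t\le R/2$ and all such $x_0$. By Campanato's argument, $\Theta$ and hence $\theta$ are bounded in $C^{0,\alpha}$ on $\{x\in\close:\dist(x,\Gamma)\le2R\}$, independently of $n$.

Now Proposition \ref{prop-Fan} gives $\|u\|_{C^{1,\gamma}(\close)}\le C$ with $\gamma$ and $C$ independent of $n$. For large $n$ the truncation is therefore inactive, and $(u,\theta)$ solves \eqref{sys}, \eqref{R}. Schauder's estimates bound $\theta$ in $C^{2,\gamma}(\close)$, possibly with a smaller $\gamma$. Conversely, every solution of \eqref{sys}, \eqref{R} in $C^1(\close)\times C^2(\close)$ solves \eqref{trunc} for large $n$, so it satisfies the same bounds.
\end{proof}

\begin{remark}
Three questions are not settled here. The first is regularity up to $\Gamma$ under condition \eqref{D}, where the reflection used above is not available. The second is whether the set $Z$ in Theorem \ref{thm-reg}(ii) can be nonempty. The third is the case $N\ge4$, in which Lemma \ref{lem-slice} fails for $h(y)=\eps^2(y_1^2+\dots+y_{N-1}^2)^{(3-N)/2}$.
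\end{remark}

\end{document}
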